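\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\0}{\bar 0}
\newcommand{\1}{\bar 1}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Vg}{\mathcal{V}_{(\fg,\fg_{\0})}}
\newcommand{\Ve}{\mathcal{V}_{(\fe,\fe_{\0})}}
\newcommand{\hf}{\tfrac12}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ds}{ds}
\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\lrm}{lrm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
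\numberwithin{equation}{subsection}

\begin{document}
\title[Support Varieties for Kac Supermodules]{Support Varieties for the Kac Supermodules of Type II Lie Superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boe, Kujawa and Nakano proved that Kac supermodules for Type I Lie superalgebras have trivial support varieties, and showed by an example that this fails in Type II. In this paper we compute the support varieties of all Kac supermodules for all simple basic classical Lie superalgebras of Type II. For $\osp(\ell|2n)$ the variety is an affine space whose dimension is read off from the highest weight by a ballot condition. This dimension takes every value between zero and the atypicality. We also obtain a superdimension formula, in terms of permutations with a prescribed descent set, and deduce the analogue of the Kac--Wakimoto conjecture for Kac supermodules.
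\end{abstract}

\maketitle

\section{Introduction}

\subsection{} Let $\fg=\fg_{\0}\oplus\fg_{\1}$ be a basic classical Lie superalgebra over $\C$. In \cite{BKN1} Boe, Kujawa and Nakano attached to each finite dimensional supermodule $M$ a cohomological support variety $\Vg(M)$, and a rank variety $\Ve(M)$ for a detecting subalgebra $\fe$. In \cite{BKN2} they began to compute these varieties for the simple supermodules $L(\lambda)$ and for the Kac supermodules $K(\lambda)$, the universal finite dimensional highest weight supermodules. For simple supermodules the dimension of the variety is the atypicality. This was proved in \cite{BKN2} for $\gl(m|n)$ and by Kujawa \cite{Ku} for the orthosymplectic Lie superalgebras. A recent survey of the subject is \cite{GN}.

\subsection{} Kac supermodules play the role of the Weyl modules of a reductive group. The problem of finding their varieties is thus the counterpart of the Jantzen conjecture, proved by Nakano, Parshall and Vella \cite{NPV}. When $\fg$ is of Type I, $K(\lambda)$ is an induced supermodule and its variety is $\{0\}$ \cite[Corollary 3.3.1]{BKN2}. When $\fg$ is of Type II, $K(\lambda)$ is only a quotient of an infinite dimensional induced supermodule, and it was observed in \cite[Section 3.6]{BKN2} that its variety can be nontrivial. The structure of Type II Kac supermodules has been worked out for Lie superalgebras of defect one (see \cite{Ge,SZ1,SZ2,Co}). To our knowledge, neither their varieties nor their superdimensions have been determined in higher defect.

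\subsection{} The purpose of this paper is to determine both. Let $\fg=\osp(\ell|2n)$ and let $\lambda$ be an integral highest weight of atypicality $k$. The weight diagram of $\lambda$ provides an integer $0\le\tau\le k$ and integers $0\le p_{\tau+1}<\dots<p_k$ (Sections~\ref{SS:diagrams} and \ref{SS:t}). Set
\[
D=\{j \mid \tau<j\le k,\ p_j\ge 2j-1\},\qquad t=\max\big(\{0,1,\dots,k\}\setminus D\big).
\]
Our main result, Theorem~\ref{T:main}, states that
\[
\Vg(K(\lambda))\cong\mathbb{A}^{t}
\]
and that $\Ve(K(\lambda))$ is the union of the $t$-dimensional coordinate subspaces of $\fe_{\1}$. In contrast with the simple supermodules, the answer is not an invariant of the block: every $t$ with $0\le t\le k$ occurs.

When $k$ equals the defect of $\fg$, we show that the superdimension of $K(\lambda)$ is an explicit nonzero multiple of
\[
\sum_{z\in \Sigma_k,\ \operatorname{Des}(z)=D}2^{\,k-\lrm(z)} .
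\]
Here $\operatorname{Des}(z)$ is the descent set of the permutation $z$ and $\lrm(z)$ is its number of left-to-right maxima. Theorem~\ref{T:sdim} gives a version of this formula for every $k$. It follows that $\sdim K(\lambda)\neq0$ if and only if $t$ equals the defect. This is the analogue for Kac supermodules of the Kac--Wakimoto conjecture \cite{KW}, proved for simple supermodules by Serganova \cite{Se}. The exceptional Lie superalgebras have defect one, and for them the varieties follow quickly from known results (Theorem~\ref{T:exc}). Together with \cite{BKN2} this settles all simple basic classical Lie superalgebras. As in \cite{Kac,BKN2}, Kac supermodules are taken with respect to the distinguished Borel subalgebra. We treat other Borel subalgebras only for $\osp(2m+1|2n)$.

\subsection{} In Section~\ref{S:osp} we realize Kac supermodules as projective objects in truncated categories. In Section~\ref{S:translation} this is used to show that suitable translation functors take Kac supermodules to Kac supermodules. Section~\ref{S:ext} provides the upper bound on the varieties, by showing that the self-extensions of $K(\lambda)$ agree with those of a Kac supermodule of atypicality $t$. The lower bound comes from the superdimension formula of Section~\ref{S:sdim}. The two are combined in Section~\ref{S:main}.

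Several of our tools are borrowed. Weight diagrams and their use with translation functors are due to Brundan and Stroppel \cite{BS} and Gruson and Serganova \cite{GS}. Our version, in terms of partitions, is close to that of Ehrig and Stroppel \cite{ES}. The idea of computing Duflo--Serganova multiplicities by translating to small atypicality was used for simple supermodules in \cite{HW,GH}.

\section{Notation}

\subsection{} Let $\fg$ be a simple basic classical Lie superalgebra with Cartan subalgebra $\fh$ and distinguished Borel subalgebra $\fb$. Let $\cF$ be the category of finite dimensional $\fg$-supermodules which are completely reducible over $\fg_{\0}$. The \emph{Kac supermodule} $K(\lambda)$ is the maximal finite dimensional quotient of the Verma supermodule of highest weight $\lambda$. When it is nonzero it has simple head $L(\lambda)$. If $\lambda$ is typical, then $K(\lambda)=L(\lambda)$ is projective \cite{Kac} and its varieties are $\{0\}$.

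\subsection{Support Varieties}\label{SS:support} Let $R=\Ext^\bullet_{\cF}(\C,\C)$. The variety $\Vg(M)\subseteq\operatorname{MaxSpec}R$ is the support of the finitely generated $R$-module $\Ext^\bullet_{\cF}(M,M)$. It is contained in the union of the varieties of the composition factors of $M$. If $M'$ is a direct summand of $M\otimes N$, then $\Vg(M')\subseteq\Vg(M)$. The same holds for the varieties $\Ve$ below \cite[Section 4.6]{BKN2}.

\subsection{Detecting Subalgebras}\label{SS:detecting} Let $\fg$ be orthosymplectic or exceptional, of defect $r$. We use the following results from \cite[Sections 6 and 8]{BKN1}. The odd part of the detecting subalgebra $\fe$ has a basis $x_i=x_{\beta_i}+x_{-\beta_i}$ $(1\le i\le r)$, where the $\beta_i$ are linearly independent, pairwise orthogonal isotropic roots and the $x_{\pm\beta_i}$ are root vectors. One has
\[
\Ve(M)=\{x\in\fe_{\1}\mid M\text{ is not projective over }\langle x\rangle\}\cup\{0\}.
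\]
There is a finite surjective map $\res^*:\fe_{\1}\to\operatorname{MaxSpec}R$ which takes $\Ve(M)$ into $\Vg(M)$. Its fibers are the orbits of a finite group $W$ whose elements are induced by inner automorphisms of $\fg$.

Now let $\fg$ be orthosymplectic, and write $\fe_{\1}^{[j]}$ for the set of all $\sum a_ix_i$ with at most $j$ nonzero coefficients. This set is $W$-stable, as it consists of the elements of $\fe_{\1}$ of rank at most $4j$ on the natural supermodule. Kujawa \cite[Section 4]{Ku} proved that all simple supermodules of atypicality $j$ have the same support variety. We denote it by $Z_j\subseteq\operatorname{MaxSpec}R$. He also proved that $Z_j\cong\mathbb{A}^j$.

\section{Kac Supermodules for $\osp(\ell|2n)$}\label{S:osp}

\subsection{} Until Section~\ref{SS:exc} let $\fg=\osp(\ell|2n)$, with $\ell=2m$ or $2m+1$. For the sake of induction we allow all $m,n\ge0$. The defect is $r=\min(m,n)$. The positive roots are
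\[
\delta_i\pm\delta_j,\ \varepsilon_i\pm\varepsilon_j\ (i<j),\qquad 2\delta_i,\qquad \delta_i\pm\varepsilon_j,
\]
together with the $\delta_i$ and $\varepsilon_j$ if $\ell$ is odd. There are $n$ of the $\delta$'s and $m$ of the $\varepsilon$'s. For $\ell\ge3$ this is the distinguished choice, and we use it to define $K(\lambda)$ for all $\ell$. If $\ell$ is even and $m\geq 1$, let $\sigma$ be the diagram automorphism, which changes the sign of $\varepsilon_m$. Otherwise let $\sigma=1$.

Call a weight \emph{integral} if its coefficients are integers. For $\ell\ge3$ all other dominant weights are typical, so we disregard them. Let $\cC$ be the category, with even morphisms, of those objects of $\cF$ whose weights are integral and in which the parity of a weight space is that of the sum of its $\delta$-coefficients. An object of $\cF$ with integral weights is canonically the direct sum of an object of $\cC$ and the parity shift of one. Thus extensions between objects of $\cC$ may be computed in $\cC$. The natural supermodule $V\cong V^*$ lies in $\cC$.

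\subsection{Truncation} Let $\|\mu\|$ be the sum of the absolute values of the coefficients of $\mu$, and let $\varphi(\mu)$ be the sum of the coefficients. Let $\cC_s\subseteq \cC$ consist of the supermodules all of whose weights satisfy $\|\mu\|\le s$. For $M$ in $\cC_s$ set
\[
\tp_s M=\bigoplus_{\varphi(\mu)=s}M_\mu .
\]
This is a supermodule for the Levi subalgebra $\gl(n|m)$ on whose roots $\varphi$ vanishes, and it is annihilated by the other positive root vectors. It is \emph{polynomial}, in that its weights have nonnegative coefficients.

Call a partition $\nu$ a \emph{hook partition} if $\nu_{n+1}\le m$, and in that case set
\[
\nu^\natural=\sum_{i\le n}\nu_i\delta_i+\sum_{j\le m}\max(\nu_j'-n,0)\,\varepsilon_j .
\]
Polynomial $\gl(n|m)$-supermodules are completely reducible. The simple ones are the $S_\nu$, of highest weight $\nu^\natural$, and their characters are the hook Schur functions. The tensor product of $S_\nu$ with the natural supermodule is the sum of the $S_\pi$, over all hook partitions $\pi$ obtained by adding a box to $\nu$. For these facts see \cite{BR} and \cite[Chapter 3]{CW}.

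\begin{lemma}\label{L:top}
\begin{enumerate}
\item[(a)] For integral $\lambda$, $K(\lambda)\ne0$ if and only if $\lambda=\nu^\natural$ or $\sigma\nu^\natural$ for a hook partition $\nu$.
\item[(b)] Let $s=|\nu|$. Then $K(\nu^\natural)$ is the projective cover of $L(\nu^\natural)$ in $\cC_s$, its radical lies in $\cC_{s-1}$, and $\tp_sK(\nu^\natural)=S_\nu$.
\item[(c)] If the hook partition $\pi$ is obtained by adding a box to $\nu$, then $L(\pi^\natural)$ occurs exactly once as a composition factor of $L(\nu^\natural)\otimes V$.
\end{enumerate}
\end{lemma}

\begin{proof} Suppose $K(\lambda)\neq0$. Then $\lambda$ is dominant for $\fg_{\0}$, so after twisting by $\sigma$ we may assume that its coefficients are nonnegative. Let $s=\|\lambda\|$. Both $\varphi$ and $\varphi\sigma$ are nonnegative on positive roots, so both are at most $s$ on the weights of $K(\lambda)$. Every change of signs lies in the Weyl group or in its coset containing $\sigma$. Hence $K(\lambda)$ lies in $\cC_s$. Now $\tp_sK(\lambda)$ is a polynomial highest weight supermodule, so it is some $S_\nu$ and $\lambda=\nu^\natural$. Conversely, each $S_\nu$ with $|\nu|=s$ occurs in $\tp_sV^{\otimes s}$. This proves (a).

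For $M$ in $\cC_s$ one has $\Hom_\fg(K(\nu^\natural),M)=\Hom_{\gl(n|m)}(S_\nu,\tp_sM)$, which is exact in $M$. A composition factor of $K(\nu^\natural)$ outside $\cC_{s-1}$ has highest weight $\pi^\natural$ or $\sigma\pi^\natural$ with $|\pi|=s$. In the first case it is seen by $\tp_s$, so it is the head. In the second case $\varphi(\sigma\nu^\natural)=s$, so $\sigma$ fixes $\nu^\natural$, and twisting by $\sigma$ reduces us to the first case. This proves (b). Part (c) follows by applying $\tp_{s+1}$.
\end{proof}

Call $\nu$ \emph{split} if $\sigma\nu^\natural\ne\nu^\natural$. Set $K(\nu)=K(\nu^\natural)\oplus K(\sigma\nu^\natural)$ if $\nu$ is split, and $K(\nu)=K(\nu^\natural)$ otherwise. Define $L(\nu)$ in the same way. By Lemma~\ref{L:top}(b), both the $\ch L(\nu)$ and the $\ch K(\nu)$ form a basis of the group of $\sigma$-invariant virtual characters.

\subsection{Weight Diagrams}\label{SS:diagrams} For a partition $\nu$ set
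\[
B(\nu)=\{\nu_i-i+1+n-\ell/2\mid i\ge1\}.
\]
Adding a box to $\nu$ raises one element of $B(\nu)$ by one. A \emph{site} is a nonnegative element of $\Z+\ell/2$. The \emph{diagram} of $\nu$ labels each site $p>0$ according to the set $B(\nu)\cap\{p,-p\}$:
\[
\begin{array}{c|cccc}
B(\nu)\cap\{p,-p\}&\{p\}&\{-p\}&\{p,-p\}&\emptyset\\ \hline
\text{label}&\times&\circ&<&>
\end{array}
\]
If $\ell$ is even, the site $0$ is labeled $\Diamond$ when $0\in B(\nu)$ and $>$ otherwise. The labels $<$ and $>$ are \emph{core symbols}. The sites which do not carry one are \emph{free}. The number of labels $<$ minus the number of labels $>$ is always $n-m$. Set
\[
\tau=\tau(\nu)=n-\#\{p\in B(\nu)\mid p>0\}.
\]
The $(n+1)$st element of $B(\nu)$ is $\nu_{n+1}-\ell/2$. Thus $\nu$ is a hook partition if and only if $\tau\ge0$, and $\nu_{n+1}=m$ if and only if $\tau=0$ and $B(\nu)$ contains $0$ or $-\hf$. In particular, $\nu$ is split if and only if $m\geq1$, $\tau=0$ and the label $\Diamond$ occurs. From now on all partitions are hook partitions.

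For an integral weight $\lambda$ write $\lambda+\rho=\sum b_i\delta_i+\sum a_j\varepsilon_j$, where
\[
\rho=\sum_i(n-i+1-\ell/2)\delta_i+\sum_j(\ell/2-j)\varepsilon_j .
\]
The \emph{core} of $\lambda$ is the function on positive sites
\[
f(p)=\#\{i\mid |b_i|=p\}-\#\{j\mid |a_j|=p\}.
\]
The central character of $\lambda$ determines the sums $\sum b_i^{2s}-\sum a_j^{2s}$ for $s\geq1$ (see \cite[Section 2.2]{CW}), and hence the core. Therefore $\cC=\bigoplus_f\cC^f$, where the composition factors of objects of $\cC^f$ have highest weights with core $f$. We refer to the $\cC^f$ as blocks.

For $\lambda=\nu^\natural$ one has $f(p)=1$ at the label $<$, $f(p)=-1$ at the label $>$, and $f(p)=0$ at free sites. Indeed, this is immediate for $\nu=\emptyset$, and both sides change in the same way when a box is added. Consequently the partitions in a block are those with given core symbols, and the atypicality of $\nu^\natural$ is
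\[
k=n-\#\{\text{labels}<\}=\tau+\#\{\text{labels}\times\}.
\]

\subsection{}\label{SS:t} Enumerate the free sites $0,1,2,\dots$ from left to right, and call this number the \emph{index} of the site. Number the crosses $\tau+1,\dots,k$ from left to right, and let $p_j$ be the index of cross number $j$. Define the word $w(\nu)=w_1\cdots w_k$ by
\[
w_j=\begin{cases}1,&\text{if $j>\tau$ and $p_j\ge 2j-1$};\\ 0,&\text{otherwise.}\end{cases}
\]
Let $t(\nu)$ be the largest $j$ with $w_j=0$, and let $t(\nu)=0$ if there is no such $j$.

\section{Translation Functors}\label{S:translation}

\subsection{} For a positive site $p$ let $e_p$ be its characteristic function, and let $e_0=0$. Let $c\in\Z+(\ell+1)/2$. For $c>0$ set $\gamma_c=e_{c+1/2}-e_{c-1/2}$ and $\gamma_{-c}=-\gamma_c$, and set $\gamma_0=0$. For $M$ in $\cC^f$ let $T_cM$ be the component of $M\otimes V$ in $\cC^{f+\gamma_c}$. The functor $T_c$ is exact, commutes with twisting by $\sigma$, and is biadjoint to $T_{-c}$.

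The character of an object of $\cC^f$ is a locally finite sum of characters of Verma supermodules with core $f$, and $T_c$ may be applied term by term. For $c>0$ it acts as a sum of operators, one for each coordinate of $\lambda+\rho$. These change a coordinate by $\pm1$, in all possible ways, so that $|b_i|$ goes from $c-\hf$ to $c+\hf$, or $|a_j|$ goes from $c+\hf$ to $c-\hf$. The operator $T_{-c}$ makes the reverse changes. The operator $T_0$ is the identity plus the operators which change the sign of one coordinate equal to $\pm\hf$. Operators on different coordinates commute. So a check on a single coordinate gives the following well known relations (cf.\ \cite{BW}) \emph{on characters}:
\begin{align}
[T_c,T_{c'}]&=0&&\text{if $\big||c|-|c'|\big|\ge2$, or if $c>0>c'\neq -c$};\label{E:R1}\\
[T_c,T_{-c}]&=f(c+\hf)-f(c-\hf)&&\text{on $\cC^f$, if $c\ge1$};\label{E:R2}\\
[T_c,[T_c,T_{-c}]]&=-4T_c&&\text{if $c=\pm\hf$}.\label{E:R3}
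\end{align}

\subsection{} Given $c$ and $\nu$, let $\nu^+$ be obtained by replacing $c-\hf$ with $c+\hf$ in $B(\nu)$. Let $\nu^-$ be obtained by replacing $-c+\hf$ with $-c-\hf$. Each is said to exist if the replacement is possible and yields a hook partition. They are the only partitions with core $f+\gamma_c$ which arise from $\nu$ by adding, respectively removing, a box.

\begin{lemma}\label{L:pieri} The supermodule $T_cK(\nu^\natural)$ has a filtration whose sections, from the bottom up, are quotients of the following. Terms which do not exist are omitted.
\begin{enumerate}
\item[(i)] $K((\nu^+)^\natural)$;
\item[(ii)] $K(\sigma(\nu^+)^\natural)$, if $\nu^+$ is split and $\nu$ is not;
\item[(iii)] $K(\nu^\natural)$, if $c=0$ and $\nu_{n+1}=m$;
\item[(iv)] $K((\nu^-)^\natural)$.
\end{enumerate}
If $c\ne0$ and $\nu^-$ exists, then the last section is all of $K((\nu^-)^\natural)$.
\end{lemma}

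\begin{proof} Let $v$ be the highest weight vector of $K(\nu^\natural)$. Order the weight vectors $v_\gamma$ of $V$ according to
\[
\gamma=\delta_1,\dots,\delta_n,\varepsilon_1,\dots,\varepsilon_m,(0),-\varepsilon_m,\dots,-\varepsilon_1,-\delta_n,\dots,-\delta_1 .
\]
The vectors $v\otimes v_\gamma$ generate $K(\nu^\natural)\otimes V$. Adjoining them one at a time gives a filtration by quotients of the $K(\nu^\natural+\gamma)$. By Lemma~\ref{L:top}(a) only the listed terms can be nonzero, except possibly for $\gamma=0$ when $\nu_{n+1}<m$. In that case the root vector of weight $-\varepsilon_m$ kills $v$ and takes $v\otimes v_{\varepsilon_m}$ to a nonzero multiple of $v\otimes v_0$, so the section is zero.

Let $Q$ be the last section and $s=|\nu|$. For $c\neq0$ the earlier sections are generated by vectors whose weights have norm $s+1$. Thus for $N$ in $\cC_{s-1}\cap\cC^{f+\gamma_c}$,
\[
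\Hom(Q,N)=\Hom(T_cK(\nu^\natural),N)=\Hom(K(\nu^\natural),T_{-c}N).
\]
As $T_{-c}N$ lies in $\cC_s$, this is exact in $N$ by Lemma~\ref{L:top}(b). It is nonzero for $N=L((\nu^-)^\natural)$ by Lemma~\ref{L:top}(c). So $Q$ is a nonzero quotient of $K((\nu^-)^\natural)$ which is projective in $\cC_{s-1}$, and the claim follows.
\end{proof}

For $|c|\ge1$ the partitions $\nu^\pm$ are split if and only if $\nu$ is. We therefore have an exact sequence
\begin{equation}\label{E:rightexact}
K(\nu^+)\to T_cK(\nu)\to K(\nu^-)\to0\qquad(|c|\ge1).
\end{equation}

\subsection{Moves} In the next result a pair of labels refers to the sites $|c|-\hf$ and $|c|+\hf$, all other labels are unchanged, and $*$ stands for $\circ$ or $\times$. We write $\nu\mapsto\pi$ to mean $T_cK(\nu)\cong K(\pi)$.

\begin{prop}\label{P:moves}
\begin{enumerate}
\item[(a)] For $c\ge1$, $T_c$ gives $(<,*)\mapsto(*,<)$ and $(*,>)\mapsto(>,*)$. On these blocks $T_c$ is an equivalence with inverse $T_{-c}$.
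\item[(b)] For $c\ge1$, $T_c$ gives $(\times,\circ)\mapsto(>,<)$ and $(\circ,\times)\mapsto(>,<)$. It annihilates $K(\nu)$ for the labels $(\circ,\circ)$ and $(\times,\times)$.
\item[(c)] For $\ell$ even, $T_{-1/2}$ gives $(>,*)\mapsto(\Diamond,>)$.
\item[(d)] For $\ell$ even and $\tau\ge1$, $T_{1/2}$ gives $(\Diamond,*)\mapsto(>,<)$. For $\tau=0$ it annihilates $K(\nu)$ for the labels $(\Diamond,\circ)$, and takes $(\Diamond,\times)$ to two copies of $(>,<)$.
\item[(e)] Let $\ell$ be odd and let the site $\hf$ be free. Then $T_0$ interchanges $\circ$ and $\times$ at that site, except that it fixes $K(\nu)$ when the label is $\circ$ and $\tau=0$.
\end{enumerate}
\end{prop}

\begin{proof} Let $T$ be one of the functors in (a)--(d), including the functor $T_{-c}$ in (a), and let $T^*$ be its adjoint. In each case at most one of $\nu^\pm$ exists. If $\nu^+$ does not exist, Lemma~\ref{L:pieri} gives the stated value of $TK(\nu)$. So assume that only $\pi=\nu^+$ exists. Then $TK(\nu)$ is filtered by quotients of the indecomposable summands of $K(\pi)$, one for each summand. These summands are projective in $\cC_{|\pi|}$, so it suffices to prove that
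\begin{equation}\label{E:dim}
\dim TK(\nu)\ge\dim K(\pi).
\end{equation}

We claim that $TT^*$ multiplies $\ch K(\pi)$ by $e$, where $e=1$ in (a) and $e=2$ otherwise. In (a) and (b) this follows from \eqref{E:R2}, since $T$ vanishes on the block of $\pi$. In (c) and (d) both $T^*$ and $T^2$ vanish on the block of $\nu$, because no diagram has the resulting core. There \eqref{E:R3} gives $TT^*T=2T$. Every $\pi'$ in the block of $\pi$ is $(\nu')^+$ for some $\nu'$ in the block of $\nu$. By Lemma~\ref{L:top}, $\ch TK(\nu')$ is $\ch L(\pi')$ plus terms indexed by smaller partitions. By induction on size, $\ch K(\pi)$ is in the image of $T$. The claim follows.

In (c) with $\tau=0$ the partition $\pi$ is split and Lemma~\ref{L:pieri} gives $T^*K(\pi)\cong K(\nu)\oplus K(\nu)$, which implies \eqref{E:dim}. In all other cases the lemma gives a surjection $T^*K(\pi)\to K(\nu)$. It is an isomorphism in (a). In (b), (c) and (d) its kernel is filtered by quotients of summands of the Kac supermodule with labels $(\circ,\times)$, $(>,\times)$ and $(\Diamond,\times)$, respectively. On these $T$ acts by removing a box, a case already treated. Hence the kernel $X$ of $TT^*K(\pi)\to TK(\nu)$ is filtered by quotients of indecomposable summands of $K(\pi)$. Each simple summand of $L(\pi)$ occurs $e$ times in $TT^*K(\pi)$ and once in $TK(\nu)$, so it occurs $e-1$ times in $X$. Thus $\dim X\le(e-1)\dim K(\pi)$, which gives \eqref{E:dim}.

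In (a) both $T^*T$ and $TT^*$ are the identity on characters. So $T$ and $T^*$ are faithful, the units of adjunction are injective, and they are isomorphisms by dimension. This proves (a)--(d).

For (e), let $\bar\nu$ be the asserted image of $\nu$. By Lemma~\ref{L:pieri}, $T_0K(\nu)$ is a quotient of $K(\bar\nu)$. As $\ell$ is odd, every simple supermodule is self-dual. So $T_0L(\nu)$ is a self-dual quotient of $K(\bar\nu)$, and is therefore $L(\bar\nu)$ or $0$. If $\bar\nu\ne\nu$, it is nonzero by Lemma~\ref{L:top}(c) and the self-adjointness of $T_0$. If $\bar\nu=\nu$, then no coordinate of $\nu^\natural+\rho$ is $\pm\hf$. The Verma character of highest weight $\nu^\natural$ then has coefficient $1$ in $T_0\ch L(\nu)$, so again $T_0L(\nu)\neq0$. Thus $T_0$ preserves composition length on this block, and $K(\nu)$ has length at most that of $K(\bar\nu)$. By symmetry the lengths are equal.
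\end{proof}

We call the functors in (a) \emph{shifts}, those in (a), (c) and (e) \emph{neutral moves}, and those in (b) and (d) \emph{contractions}. Note that moving a core symbol to the right past a $\circ$, or a cross to the right past a core symbol, adds a box.

\begin{lemma}\label{L:word} Neutral moves preserve $w(\nu)$ and $\sum p_j$. A contraction which removes cross number $j$ deletes the $j$th letter of $w(\nu)$ and changes $\sum p_i$ by $p_j$ modulo $2$. The contraction $(\Diamond,\circ)\mapsto(>,<)$ deletes the first letter of $w(\nu)$ and preserves $\sum p_i$ modulo $2$.
\end{lemma}

\begin{proof} A neutral move either preserves $\tau$ and all $p_j$, or exchanges a cross of index $0$ for a unit of $\tau$. A contraction lowers the number of each cross to its right by one and its index by two, and so preserves $p_j-2j$. It does not affect crosses to its left.
\end{proof}

\section{Self-Extensions of Kac Supermodules}\label{S:ext}

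\subsection{} The first map in \eqref{E:rightexact} need not be injective. The next proposition shows that it is injective for the last cross when that cross satisfies the ballot condition $p_k\geq 2k-1$.

Say that $(\nu,\hat\nu,\mu)$ is an \emph{admissible triple at $p$} if $w(\nu)$ ends in $1$, the last cross of $\nu$ is at the site $p$, and the three diagrams differ only at the sites $(p,p+1)$, where they are
\[
\nu:(\times,\circ),\qquad\hat\nu:(\circ,\times),\qquad\mu:(>,<).
\]
Since $p_k\ge1$, there is then a free site to the left of $p$.

\begin{prop}\label{P:exact} Let $(\nu,\hat\nu,\mu)$ be an admissible triple at $p$ and let $c=p+\hf$. Then there is an exact sequence
\[
0\to K(\hat\nu)\to T_{-c}K(\mu)\to K(\nu)\to0.
\]
\end{prop}

\begin{proof} By \eqref{E:rightexact},
\[
E=\ch K(\hat\nu)+\ch K(\nu)-T_{-c}\ch K(\mu)
\]
is the character of a subsupermodule of $K(\hat\nu)$. We prove that $E=0$ by induction on the atypicality $k$ of $\nu$. Suppose that $L(\pi)$ occurs in $E$.

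\medskip
\noindent\emph{Step 1: We may assume that $T_{c'}E\ne0$ for some contraction $T_{c'}$.}

A neutral move involving neither $p$ nor $p+1$ commutes with $T_{-c}$ by \eqref{E:R1}. By Proposition~\ref{P:moves} and Lemma~\ref{L:word} it takes our triple to an admissible triple of the same atypicality, and takes $E$ to the corresponding character. If it adds a box to $\pi$, then by Lemma~\ref{L:top}(c) the new $L(\pi)$ occurs in the new $E$. We use such moves to arrange that some contraction adds a box to $\pi$, which suffices by Lemma~\ref{L:top}(c) again.

Suppose first that $\pi$ has a cross, the last one being at the site $q$. If $q\geq p$, shift any core symbols immediately following $q$ to the right. These lie beyond $p+1$. If $q<p$, shift the cross to the right past any core symbols immediately following it. These lie before $p$. Either way the cross is now followed by $\circ$, and contracting $(\times,\circ)$ adds a box.

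Suppose next that $\pi$ has no cross, so that $\tau(\pi)=k\ge1$. If $\ell$ is odd, use the free site to the left of $p$ to shift core symbols to the right until $\hf$ is free. Then $T_0$ creates a cross, and we are in the previous case. If $\ell$ is even and $0$ is not free, make the site $1$ free in the same way and apply $T_{-1/2}$. So we may assume that $0$ is labeled $\Diamond$. If some positive site to the left of $p$ is free, make the site $1$ free. Then $T_{1/2}$ adds a box, and $p\geq2$. Otherwise $p_k=1$, which forces $k=1$ and $\tau(\hat\nu)=0$. The first positive free site is then $p$, labeled $\circ$ in both $\pi$ and $\hat\nu$. Shifting it to the site $1$ and applying $T_{1/2}$ annihilates $K(\hat\nu)$ but not its composition factor $L(\pi)$. So this last case cannot occur.

\medskip
\noindent\emph{Step 2: $T_{c'}E=0$.}

If $c'=c$, then $T_cE=2\ch K(\mu)-T_cT_{-c}\ch K(\mu)=0$ by \eqref{E:R2}. Otherwise \eqref{E:R1} gives
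\[
T_{c'}E=\ch T_{c'}K(\hat\nu)+\ch T_{c'}K(\nu)-\ch T_{-c}T_{c'}K(\mu).
\]
If $c'\ge c+2$, all three terms vanish. If $c'\le c-2$, then $T_{c'}$ either annihilates the three Kac supermodules, or takes them to one or two copies of those of a triple of atypicality $k-1$. This triple is admissible by Lemma~\ref{L:word}, so $T_{c'}E=0$ by induction.

Finally let $c'=c\pm1$. Then $c'\geq1$, as $T_{1/2}$ was used only when $p\geq 2$. Three consecutive sites are involved, and Proposition~\ref{P:moves} gives the following.
\[
\begin{array}{c|ccc|ccc}
c'&\nu&\hat\nu&\mu&T_{c'}K(\nu)&T_{c'}K(\hat\nu)&T_{-c}T_{c'}K(\mu)\\ \hline
c+1&(\times,\circ,\circ)&(\circ,\times,\circ)&(>,<,\circ)&0&(\circ,>,<)&(\circ,>,<)\\
c-1&(\circ,\times,\circ)&(\circ,\circ,\times)&(\circ,>,<)&(>,<,\circ)&0&(>,<,\circ)\\
c-1&(\times,\times,\circ)&(\times,\circ,\times)&(\times,>,<)&0&(>,<,\times)&(>,<,\times)
\end{array}
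\]
In each row $T_{c'}E=0$. This contradicts Step 1.
\end{proof}

\subsection{} We can now remove a final letter $1$ from $w(\nu)$ without changing the self-extensions.

\begin{theorem}\label{T:ext} Suppose that $w(\nu)=w_1\cdots w_{k-1}1$. Then there is a partition $\mu$ with $w(\mu)=w_1\cdots w_{k-1}$ such that $K(\mu)$ is obtained from $K(\nu)$ by translation functors and, as graded $R$-modules,
\[
\Ext^\bullet_{\cF}(K(\nu),K(\nu))\cong\Ext^\bullet_{\cF}(K(\mu),K(\mu)).
\]
\end{theorem}

\begin{proof} Shifts are equivalences given by tensoring, so they induce $R$-linear isomorphisms on $\Ext$. We may therefore assume that $\nu$ belongs to an admissible triple $(\nu,\hat\nu,\mu)$ at $p$. Let $c=p+\hf$. We claim that
\begin{equation}\label{E:vanish}
\Ext^i(K(\hat\nu),K(\nu))=0\quad\text{for all }i\geq0.
\end{equation}
Fix $i$. After further shifts we may assume that the sites $p+1,\dots,p+i+2$ are free. Let $\nu_s$ be obtained from $\nu$ by moving its last cross to $p+s$. For $1\le s\le i+1$ there is an admissible triple $(\nu_s,\nu_{s+1},\mu_s)$ at $p+s$. The diagram of $\nu$ is $(\circ,\circ)$ at the sites $(p+s,p+s+1)$, so
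\[
\Ext^\bullet(T_{-c-s}K(\mu_s),K(\nu))\cong\Ext^\bullet(K(\mu_s),T_{c+s}K(\nu))=0.
\]
By Proposition~\ref{P:exact}, $\Ext^j(K(\nu_s),K(\nu))\cong\Ext^{j-1}(K(\nu_{s+1}),K(\nu))$ for all $j\ge0$, where $\Ext^{-1}=0$. Starting from $\nu_1=\hat\nu$ and applying this $i+1$ times proves \eqref{E:vanish}.

Now \eqref{E:vanish}, Proposition~\ref{P:exact} and adjunction give $R$-linear isomorphisms
\[
\Ext^\bullet(K(\nu),K(\nu))\cong\Ext^\bullet(T_{-c}K(\mu),K(\nu))\cong\Ext^\bullet(K(\mu),T_cK(\nu)).
\]
Finally, $T_cK(\nu)\cong K(\mu)$ by Proposition~\ref{P:moves}(b), and $w(\mu)$ is given by Lemma~\ref{L:word}.
\end{proof}

\section{Superdimension and Permutations}\label{S:sdim}

\subsection{} For $j\le r$ let $\fg^{(j)}=\osp(\ell-2j|2n-2j)$. If $r\geq1$, let $\ds$ be the substitution $e^{\delta_n}=-1$, $e^{\varepsilon_m}=1$. In view of our parity convention this is restriction of supercharacters to $\fg^{(1)}$. It is therefore also the map on virtual characters induced by the Duflo--Serganova functor of an isotropic root vector. That functor takes supermodules with core $f$ to supermodules with core $f$ (\cite{DS}, see also \cite[Section 6]{GHSS}). Since $\ds$ is a ring homomorphism which takes natural character to natural character, it commutes with every $T_c$. Its values are $\sigma$-invariant, and it takes the same value on a character and on its twist by $\sigma$.

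\begin{lemma}\label{L:lower} If $M$ lies in $\cC$ and $\ds^j\ch M\ne0$, then $\fe_{\1}^{[j]}\subseteq\Ve(M)$.
\end{lemma}

\begin{proof} Let $x\neq0$ be a linear combination of $j$ of the $x_i$. The corresponding roots involve $j$ of the $\delta$'s and $j$ of the $\varepsilon$'s. Let $\fh'\subseteq\fh$ be the subspace on which these $2j$ functionals vanish. It commutes with $x$. Up to signs and a permutation of coordinates, the coefficients of $\ds^j\ch M$ are the superdimensions of the $\fh'$-weight spaces of $M$. The element $x^2$ lies in $\fh$, and $x$ is invertible on its eigenspaces with nonzero eigenvalue. If $M$ were projective over $\langle x\rangle$, then $x$ would also have no homology on the kernel of $x^2$. All these superdimensions would then vanish.
\end{proof}

\subsection{} The diagram of a partition is the same for $\fg^{(j)}$ as for $\fg$, while $\tau$ is lowered by $j$. Fix a block of atypicality $k$, and let $\kappa$ be its unique partition without crosses. Then $\kappa$ is the only partition in the corresponding block of $\fg^{(k)}$. Write $L^{(k)}(\kappa)=K^{(k)}(\kappa)$ for the associated $\fg^{(k)}$-supermodule. For a $\sigma$-invariant virtual character $\chi$ of the block, define the integer $y(\chi)$ by
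\[
\ds^k\chi=y(\chi)\ch L^{(k)}(\kappa).
\]
We write $y(M)$ for $y(\ch M)$. By Proposition~\ref{P:moves}, applied to $\fg^{(k)}$, neutral moves preserve $y$.

The \emph{descent word} of $z\in\Sigma_k$ is the word of length $k$ whose $j$th letter is $1$ if $j<k$ and $z(j)>z(j+1)$, and $0$ otherwise. Let $\lrm(z)$ be the number of $j$ such that $z(j)>z(i)$ for all $i<j$. For a word $w$ of length $k$ set
\[
\beta(w)=\sum_z2^{\,k-\lrm(z)},
\]
summed over all $z\in\Sigma_k$ with descent word $w$. Then $\beta(\emptyset)=1$, $\beta(w)>0$ if $w$ ends in $0$, and $\beta(w)=0$ if $w$ ends in $1$.

Let $w\setminus j$ denote $w$ with its $j$th letter deleted. For $k\geq1$ one has
\begin{equation}\label{E:beta}
\beta(w)=(1-w_1)\,\beta(w\setminus1)+2\sum_{j:\ w_jw_{j+1}=10}\big(\beta(w\setminus j)+\beta(w\setminus(j+1))\big).
\end{equation}
Both sides vanish if $w$ ends in $1$. Otherwise delete the value $1$ from $z$. If it is in the first position, then $w_1=0$ and one left-to-right maximum is lost. If it is in position $j+1$, then $w_jw_{j+1}=10$, no left-to-right maximum is lost, and the two letters merge into a single letter which may be $0$ or $1$. These deletions are reversible, which proves \eqref{E:beta}.

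\begin{theorem}\label{T:sdim} Let $\nu$ have atypicality $k$ and let $w=w(\nu)$. Then
\[
\ds^k\ch K(\nu)=(-1)^{\sum p_j+\sum w_j}\,\beta(w)\,\ch L^{(k)}(\kappa).
\]
In particular, $\sdim K(\nu)=(-1)^{\sum p_j+\sum w_j}\,\beta(w)\sdim L^{(k)}(\kappa)$.
\end{theorem}

\begin{proof} We use induction on $k$, the case $k=0$ being clear. By neutral moves we may assume that the site $0$ or $\hf$ is free and is not a cross. We may also assume that all core symbols lie beyond the site $N+2$, where $N$ is the sum of the sites of the crosses of $\nu$. For $1\le i\le N$ let $\Theta_i$ be the contraction at the free sites of indices $i$ and $i+1$. Set $\Theta_0=T_{1/2}$ if $\ell$ is even, and $\Theta_0=T_1+T_1T_0$ if $\ell$ is odd.

\medskip
\noindent\emph{Step 1: For $\chi=\ch K(\nu)$ one has}
\begin{equation}\label{E:leaf}
y(\chi)=y(\Theta_0\chi)+2\sum_{1\le i\le N}(-1)^iy(\Theta_i\chi).
\end{equation}

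Both sides are unchanged if $\chi$ is replaced by $\ds^{k-1}\chi$, which lies in a block of atypicality one for $\fg^{(k-1)}$. The Kac supermodules of that block are $K_*=K(\kappa)$ and the $K_i$, with a single cross of index $i$. Here $i\geq0$ if $\ell$ is odd and $i\geq1$ if $\ell$ is even. Changing $\circ$ to $\times$ at the site $q$ adds $2q$ boxes, and all weights of $\ds^{k-1}\chi$ have norm at most $|\nu|=|\kappa|+2N$. So $\ds^{k-1}\chi$ is a combination of $\ch K_*$ and of the $\ch K_i$ whose cross is at a site $\le N$. It suffices to check \eqref{E:leaf} for these.

The weights of $K_*$ have norm at most $|\kappa|$. Hence the part of $\ds\ch K_*$ on which $\varphi=|\kappa|$ is obtained from $\ch S_\kappa$ by setting two variables equal to zero. It is the hook Schur function of $\kappa$ for $\fg^{(k)}$, and so $y(K_*)=1$. If $\ell$ is odd, then $y(K_0)=y(T_0K_*)=1$. For $i\ge1$ the word of $K_i$ is $1$. By Theorem~\ref{T:ext} its support variety is that of a typical supermodule, namely $\{0\}$. Its rank variety is then $\{0\}$ as well, and $y(K_i)=0$ by Lemma~\ref{L:lower}.

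On the other hand, by Proposition~\ref{P:moves} the right hand side of \eqref{E:leaf} is $1$ for $K_*$ and $K_0$. It is $2-2=0$ for $K_1$, and it is $2(-1)^{i-1}+2(-1)^i=0$ for $K_i$ with $i\ge2$. This proves \eqref{E:leaf}.

\medskip
\noindent\emph{Step 2: Evaluation of \eqref{E:leaf}.}

Set $F=(-1)^{\sum p_j}y(K(\nu))$ and $F_j=(-1)^{\sum_{i\neq j}w_i}\beta(w\setminus j)$. We apply Proposition~\ref{P:moves}, Lemma~\ref{L:word} and the inductive hypothesis. Through the $\Theta_i$ with $i\geq1$, cross number $j$ contributes $2F_j$ to $F$ if it is followed by $\circ$. It contributes $-2F_j$ if it is preceded by a $\circ$ of positive index. The contribution of $\Theta_0$ is as follows.
\[
\begin{array}{c|cc}
&\text{index $1$ is a cross}&\text{index $1$ is not a cross}\\ \hline
\tau=0&-2F_1&0\\
\tau\geq1&-F_{\tau+1}=F_1-2F_{\tau+1}&F_1
\end{array}
\]
The equality in the table holds because in that case $w_1=\dots=w_{\tau+1}=0$. Since there is no cross of index $0$, one has $\tau\ge1$ if and only if $w_1=0$. Put $u_\tau=u_k=1$. For $\tau<j<k$ put $u_j=0$ if $p_{j+1}=p_j+1$, and $u_j=1$ otherwise. The contributions add up to
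\[
F=(1-w_1)F_1+2\sum_{j=\tau+1}^k(u_j-u_{j-1})F_j .
\]

On a maximal run of equal letters of $w$ the number $F_j$ is constant, so the sum telescopes. Let $\tau<j<k$. If $w_jw_{j+1}=01$, then $p_j\le2j-2$ and $p_{j+1}\ge2j+1$, so $u_j=1$. If $w_jw_{j+1}=10$, then $p_j\ge2j-1$ and $p_{j+1}\le2j$, so $u_j=0$. Thus the sum of $u_j-u_{j-1}$ over the $j>\tau$ in a run is $1$ for a run of zeros preceded by a $1$. It is $-1$ for a run of ones followed by a $0$, and it is $0$ for all other runs. Therefore
\[
F=(1-w_1)F_1+2\sum_{j:\ w_jw_{j+1}=10}(F_{j+1}-F_j).
\]
By \eqref{E:beta} this equals $(-1)^{\sum w_j}\beta(w)$, as required. The last assertion follows on setting all $e^{\delta_i}=-1$ and all $e^{\varepsilon_j}=1$.
\end{proof}

\section{Support Varieties for Kac Supermodules}\label{S:main}

\subsection{The Orthosymplectic Case} We can now prove the main result.

\begin{theorem}\label{T:main} Let $\fg=\osp(\ell|2n)$ have defect $r\ge1$. Let $\nu$ be a hook partition, let $\lambda=\nu^\natural$ or $\sigma\nu^\natural$, and let $t=t(\nu)$. Then,
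\begin{enumerate}
\item[(a)] $\Vg(K(\lambda))=\res^*\big(\Ve(K(\lambda))\big)=Z_t\cong\mathbb{A}^t$;
\item[(b)] $\Ve(K(\lambda))=\fe_{\1}^{[t]}$, a union of $\binom{r}{t}$ subspaces of dimension $t$;
\item[(c)] $\sdim K(\lambda)\ne0$ if and only if $t=r$;
\item[(d)] $\Ext^i_{\cF}(K(\lambda),K(\lambda))=0$ for all $i>0$ if and only if $t=0$.
\end{enumerate}
\end{theorem}

\begin{proof} Applying Theorem~\ref{T:ext} $k-t$ times yields a partition $\pi$ of atypicality $t$ such that $K(\nu)$ and $K(\pi)$ have isomorphic $R$-modules of self-extensions. Hence
\[
\Vg(K(\lambda))\subseteq\Vg(K(\nu))=\Vg(K(\pi))\subseteq Z_t.
\]
The word $w(\pi)=w_1\cdots w_t$ is empty or ends in $0$. So $\ds^t\ch K(\pi)\ne0$ by Theorem~\ref{T:sdim}. If $\pi$ is split, the same holds for each of the two summands, since they are interchanged by $\sigma$. One of $K(\pi^\natural)$ and $K(\sigma\pi^\natural)$ is a direct summand of $K(\lambda)\otimes V^{\otimes s}$ for some $s$. Thus $\fe_{\1}^{[t]}\subseteq\Ve(K(\lambda))$ by Lemma~\ref{L:lower}, and
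\[
\res^*\big(\fe_{\1}^{[t]}\big)\subseteq\res^*\big(\Ve(K(\lambda))\big)\subseteq\Vg(K(\lambda))\subseteq Z_t .
\]
The first set is closed of dimension $t$ because $\res^*$ is finite. The last is irreducible of dimension $t$. So all four are equal, which proves (a). The fibers of $\res^*$ are $W$-orbits and $\fe_{\1}^{[t]}$ is $W$-stable, so (b) follows.

For (c), note that $\sdim K(\nu)$ is $\sdim K(\lambda)$ or twice that number, and that $\beta(w(\nu))\ne0$ if and only if $t=k$. By Theorem~\ref{T:sdim} it remains to see that $\sdim L^{(k)}(\kappa)\ne0$ if and only if $k=r$. If $k<r$, then $\fg^{(k+1)}$ has no supermodule with the core of $\kappa$, so $\ds\ch L^{(k)}(\kappa)=0$. If $k=r$, then $\fg^{(k)}$ is a Lie algebra or $\osp(1|2n-2m)$. Its category $\cC$ is then a semisimple tensor category, so its simple objects have nonzero superdimension.

For (d), if $t=0$ then $\pi$ is typical, and $K(\pi)$ is projective. The converse follows from (a).
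\end{proof}

\subsection{} Here are some examples in the principal block of $\osp(5|4)$, where $k=r=2$. The simple supermodules all have support variety $\mathbb{A}^2$.
\[
\begin{array}{c|c|c|c|c|c}
\nu&\tau&(p_j)&w(\nu)&\Vg(K(\nu))&\sdim K(\nu)\\ \hline
(3,1,1)&1&(2)&00&\mathbb{A}^2&1\\
(4,1,1,1)&1&(3)&01&\mathbb{A}^1&0\\
(3,3,2)&0&(1,2)&10&\mathbb{A}^2&2\\
(4,3,2,1)&0&(1,3)&11&\{0\}&0
\end{array}
\]
In any block of atypicality $k$, each $t$ with $0\le t\le k$ is attained by taking $\tau=t$ and placing the crosses far to the right.

When $\ell$ is odd, Theorem~\ref{T:main} covers every Borel subalgebra $\fb'$. We may assume $\fb'_{\0}=\fb_{\0}$, and then $\varphi$ is nonnegative on the roots of $\fb'$. As in Lemma~\ref{L:top}, the universal finite dimensional $\fb'$-highest weight supermodule with head $L(\nu)$ lies in $\cC_{|\nu|}$, so it is a quotient of $K(\nu)$. Conversely, $K(\nu)$ is generated by a $\fb'$-highest weight vector in $S_\nu$. The two are therefore isomorphic.

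\subsection{The Exceptional Case}\label{SS:exc} Finally, let $\fg$ be $D(2,1;\alpha)$, $G(3)$ or $F(4)$. The defect is one, $\dim\fe_{\1}=1$ and $\operatorname{MaxSpec}R\cong\mathbb{A}^1$ \cite[Section 8]{BKN1}. We use the following results of Germoni \cite{Ge} and Martirosyan \cite{Ma} (see also \cite[Section 12]{GHSS}). The extension graph of an atypical block is a tree of type $A_\infty^\infty$ or $D_\infty$. The projective cover of an atypical simple supermodule $L$ has simple socle and three radical layers, namely $L$, the direct sum of the neighbors of $L$, and $L$. Moreover $\sdim L\ne0$, while projective supermodules have superdimension zero. The Kac supermodules themselves are studied in \cite{Ge,SZ2}, but the following argument does not require their precise structure.

\begin{theorem}\label{T:exc} Let $\fg$ be exceptional and $K(\lambda)\neq0$. If $\sdim K(\lambda)\ne0$, then $\Vg(K(\lambda))\cong\mathbb{A}^1$ and $\Ve(K(\lambda))=\fe_{\1}$. Otherwise both varieties are $\{0\}$.
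\end{theorem}

\begin{proof} A supermodule of nonzero superdimension is not projective over $\langle x\rangle$ for any nonzero $x\in\fe_{\1}$. This gives the first statement. Now let $K=K(\lambda)$ have superdimension zero. We may assume that $\lambda$ is atypical, and it suffices to show that $\Ext^i_{\cF}(K,K)=0$ for $i\gg0$.

Since $L(\lambda)$ occurs once in $K$, the radical of $K$ is the sum of a set $S$ of neighbors of $L(\lambda)$. If $S$ is empty or contains all neighbors, then $\sdim K=\pm\sdim L(\lambda)\ne0$. In type $A_\infty^\infty$ it follows that $K$ has length two. Its successive syzygies then have length two, and their composition factors move off to infinity along the graph. This gives the required vanishing.

In type $D_\infty$ number the vertices so that $0$ and $1$ are the leaves attached to $2$, followed by $3,4,\dots$. As projectives have superdimension zero, $L_0,L_1,L_2,L_3$ have superdimensions $s,s,-2s,2s$ for some $s\ne0$. So if $L(\lambda)=L_2$, then $S$ cannot contain exactly one leaf. Three possibilities remain: $K$ has head $L_2$ and radical $L_0\oplus L_1$; or it has head $L_{j+1}$ and radical $L_j$ with $j\ge2$; or it is the contravariant dual of a supermodule of the second kind. In the first two cases the syzygies again move off to infinity. The third follows by duality.
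\end{proof}

\begin{thebibliography}{GHSS}

\bibitem[BW]{BW} H.~Bao and W.~Wang, \emph{A new approach to Kazhdan--Lusztig theory of type B via quantum symmetric pairs}, Ast\'erisque \textbf{402} (2018).

\bibitem[BR]{BR} A.~Berele and A.~Regev, \emph{Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras}, Adv. Math. \textbf{64} (1987), 118--175.

\bibitem[BKN1]{BKN1} B.~D. Boe, J.~R. Kujawa and D.~K. Nakano, \emph{Cohomology and support varieties for Lie superalgebras}, Trans. Amer. Math. Soc. \textbf{362} (2010), 6551--6590.

\bibitem[BKN2]{BKN2} B.~D. Boe, J.~R. Kujawa and D.~K. Nakano, \emph{Cohomology and support varieties for Lie superalgebras II}, Proc. Lond. Math. Soc. \textbf{98} (2009), 19--44; arXiv:0708.3191.

\bibitem[BS]{BS} J.~Brundan and C.~Stroppel, \emph{Highest weight categories arising from Khovanov's diagram algebra IV: the general linear supergroup}, J. Eur. Math. Soc. \textbf{14} (2012), 373--419.

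\bibitem[CW]{CW} S.-J. Cheng and W.~Wang, \emph{Dualities and representations of Lie superalgebras}, Grad. Stud. Math. 144, Amer. Math. Soc., 2012.

\bibitem[Co]{Co} K.~Coulembier, \emph{Bott--Borel--Weil theory, BGG reciprocity and twisting functors for Lie superalgebras}, arXiv:1404.1416.

\bibitem[DS]{DS} M.~Duflo and V.~Serganova, \emph{On associated variety for Lie superalgebras}, arXiv:math/0507198.

\bibitem[ES]{ES} M.~Ehrig and C.~Stroppel, \emph{On the category of finite-dimensional representations of $OSp(r|2n)$: Part I}, in Representation theory -- current trends and perspectives, Eur. Math. Soc., 2017.

\bibitem[Ge]{Ge} J.~Germoni, \emph{Indecomposable representations of $\osp(3,2)$, $D(2,1;\alpha)$ and $G(3)$}, Bol. Acad. Nac. Cienc. (C\'ordoba) \textbf{65} (2000), 147--163.

\bibitem[GH]{GH} M.~Gorelik and T.~Heidersdorf, \emph{Semisimplicity of the DS functor for the orthosymplectic Lie superalgebra}, Adv. Math. \textbf{394} (2022).

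\bibitem[GHSS]{GHSS} M.~Gorelik, C.~Hoyt, V.~Serganova and A.~Sherman, \emph{The Duflo--Serganova functor, vingt ans apr\`es}, arXiv:2203.00529.

\bibitem[GN]{GN} N.~Grantcharov and D.~K. Nakano, \emph{Cohomology and representation theory for Lie superalgebras}, arXiv:2610.25642.

\bibitem[GS]{GS} C.~Gruson and V.~Serganova, \emph{Cohomology of generalized supergrassmannians and character formulae for basic classical Lie superalgebras}, Proc. Lond. Math. Soc. \textbf{101} (2010), 852--892.

\bibitem[HW]{HW} T.~Heidersdorf and R.~Weissauer, \emph{Cohomological tensor functors on representations of the general linear supergroup}, Mem. Amer. Math. Soc. \textbf{270} (2021).

\bibitem[Kac]{Kac} V.~G. Kac, \emph{Representations of classical Lie superalgebras}, Lecture Notes in Math. 676, Springer, 1978, 597--626.

\bibitem[KW]{KW} V.~G. Kac and M.~Wakimoto, \emph{Integrable highest weight modules over affine superalgebras and number theory}, Progr. Math. 123, Birkh\"auser, 1994, 415--456.

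\bibitem[Ku]{Ku} J.~Kujawa, \emph{The generalized Kac--Wakimoto conjecture and support varieties for the Lie superalgebra $\osp(m|2n)$}, Proc. Sympos. Pure Math. 86, Amer. Math. Soc., 2012; arXiv:1112.3384.

\bibitem[Ma]{Ma} L.~Martirosyan, \emph{The representation theory of the exceptional Lie superalgebras $F(4)$ and $G(3)$}, J. Algebra \textbf{419} (2014); arXiv:1309.0418.

\bibitem[NPV]{NPV} D.~K. Nakano, B.~J. Parshall and D.~C. Vella, \emph{Support varieties for algebraic groups}, J. Reine Angew. Math. \textbf{547} (2002), 15--49.

\bibitem[Se]{Se} V.~Serganova, \emph{On the superdimension of an irreducible representation of a basic classical Lie superalgebra}, Lecture Notes in Math. 2027, Springer, 2011, 253--273.

\bibitem[SZ1]{SZ1} Y.~Su and R.~B. Zhang, \emph{Generalised Verma modules for the orthosymplectic Lie superalgebra $\osp(k|2)$}, arXiv:0911.0735.

\bibitem[SZ2]{SZ2} Y.~Su and R.~B. Zhang, \emph{Generalised Jantzen filtration of Lie superalgebras II: the exceptional cases}, arXiv:1303.4797.

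\end{thebibliography}

\end{document}
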